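# A Short Proof of Consistency for the Least Squares Estimator of Hawkes Link Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eichler, Dahlhaus and Dueck (2017) showed that the link functions of a multivariate Hawkes process can be estimated consistently by fitting a long autoregression to binned counts. In this paper a short proof of their theorem is given. The immigrants without offspring form a Poisson process that is independent of all other events. Projecting out the other events reduces the main step, a lower bound for the sample covariance matrix, to a calculation with independent Poisson variables. Under the original assumptions, the argument also yields a rate of convergence and convergence of the estimated link functions in $L^1$.

## 1. Introduction

In the model of Hawkes (1971), each event of a multivariate point process raises the intensity of later events by an amount that is described by a matrix of link functions. Eichler et al. (2017) identified the Granger causality graph of the process from these functions and proposed a nonparametric estimator for them. The observation interval $[0,T]$ is cut into bins of width $h$, and an autoregression of order $k$ is fitted to the counts by least squares. Their main theorem states that this estimator is consistent if $kh\to\infty$, $kh^2\to0$ and $k^2/T\to0$.

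The difficulty is that the estimator involves the inverse of a sample covariance matrix whose dimension grows while its entries tend to zero. The original proof adapts the time series methods of Berk (1974) and Lewis and Reinsel (1985). It bounds the population covariance matrix through the spectral density of the binned process, compares the sample matrix with it by means of fourth order cumulant densities, and passes to the inverses by a perturbation argument.

We know of no other proof for this joint limit. Kirchner (2017) studies the same estimator, with limit theorems for an approximating integer-valued autoregression of fixed order. Wang et al. (2024) consider a model in discrete time, and Poignard and Potiron (2026) a parametric model. The closest related result is due to Hansen et al. (2015), who bound the Gram matrix of a continuous time least squares problem from below. They assume link functions of bounded support, and combine a change of measure to a Poisson process with concentration inequalities for ergodic averages.

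Our objective is to show that convergence of the sample covariance matrix is not needed. A lower bound suffices, and it is supplied by the immigrants that have no offspring. All other events are removed by an orthogonal projection, so their dependence structure plays no part in this step. The rest of the proof needs only a variance bound and the third moment of a single bin count.

The projection inequality is familiar from the perturbation theory of singular values (Stewart, 1979), and the approximation error is handled as is usual in series regression (e.g. Newey, 1997). The moment bounds are standard cluster calculations (cf. Hansen et al., 2015; Leblanc, 2025), and we include their proofs. What appears to be new is the use of the childless immigrants together with the projection.

Section 2 recalls the model and its cluster representation. Section 3 presents the estimator and the results, and Section 4 offers some concluding remarks. The main theorem is proved in the appendix.

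## 2. Multivariate Hawkes processes

Let $N=(N_1,\ldots,N_d)'$ be a point process on $\mathbb R$ with natural filtration $(\mathcal F_t)$. We work in the setting of Eichler et al. (2017).

**Assumption 2.1.** The process $N$ is stationary and simple, with finite mean intensity $p_N$ and conditional intensity
$$
\lambda(t)=\nu+\int_{\mathbb R}\phi(t-s)\,dN(s).
$$
Here $\nu_i>0$ for all $i$, and the link functions $\phi_{ij}$ are non-negative, integrable and zero on $(-\infty,0]$.

Put $K=\int_0^\infty\phi(v)\,dv$. Taking expectations gives $p_N=\nu+Kp_N$. Thus $p_N>0$ and $Kp_N<p_N$ in every coordinate, so the spectral radius of $K$ is less than one.

Under this condition $N$ has the following classical representation (Hawkes and Oakes, 1974; see Leblanc, 2025, Proposition 1, for the multivariate form). An event of type $j$ at time $s$ has children of type $i$ at the points of a Poisson process with intensity $\phi_{ij}(\cdot-s)$, independently for different types and different parents. A *cluster* $\zeta$ consists of an ancestor at time $0$ and all its descendants. We write $|\zeta|$ for its size and $Q_j$ for its law when the ancestor has type $j$. Let the pairs $(x,\zeta)$ form a Poisson process with intensity measure
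$$
dx\,Q(d\zeta),\qquad Q=\sum_{j=1}^d\nu_jQ_j .
$$
Then the superposition of the shifted clusters $x+\zeta$ has the law of $N$. The ancestors are called *immigrants*. Since our results concern only the law of $N$, we may assume that $N$ is this superposition.

We use two basic properties of Poisson processes (Kingman, 1993). The first is Campbell's formula: if $\iint|g|^q\,dx\,dQ<\infty$ for $q=1,2,3$, then the sum of $g(x,\zeta)$ over all pairs has mean, variance and third central moment
$$
\kappa_q=\iint g(x,\zeta)^q\,dx\,Q(d\zeta),\qquad q=1,2,3, \tag{2.1}
$$
respectively.

The second is that the restrictions of a Poisson process to disjoint sets are independent. Separating the pairs with $|\zeta|=1$ from those with $|\zeta|>1$, we obtain
$$
N=N^\circ+N^*,\qquad N^\circ\text{ and }N^*\text{ independent}. \tag{2.2}
$$
The process $N^\circ$ counts the immigrants without children. Its components are independent homogeneous Poisson processes with rates
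$$
\mu_j=\nu_j\exp\Big(-\sum_{i=1}^dK_{ij}\Big)>0 .
$$

## 3. Nonparametric estimation

For $h>0$ and $t\in\mathbb Z$, let $J_t=((t-1)h,th]$ and $Y_t=N(J_t)$. The $k$ preceding counts are collected in the vector $X_t=(Y_{t-1}',\ldots,Y_{t-k}')'$. The parameters to be estimated are
$$
\nu^h=h\nu,\qquad \phi^{h,k}=\big(h\phi(h),\ldots,h\phi(kh)\big).
$$

Suppose that $N$ is observed on $[0,T]$. Sums over $t$ run over the $n=\lfloor T/h\rfloor-k$ indices $k+1,\ldots,\lfloor T/h\rfloor$, and a bar denotes the corresponding average. Regressing $Y_t$ on a constant and $X_t$ gives the least squares estimators
$$
\hat\phi^{h,k}=\sum_tY_t(X_t-\bar X)'\,S^{-1},\qquad
\hat\nu^{h,k}=\bar Y-\hat\phi^{h,k}\bar X, \tag{3.1}
$$
where $S=\sum_t(X_t-\bar X)(X_t-\bar X)'$. They may be defined arbitrarily when $S$ is singular.

We write $\|B\|_2=(\operatorname{tr}B'B)^{1/2}$ for the Euclidean norm and $\|B\|$ for the spectral norm, so that $\|B\|\le\|B\|_2$ and $\|AB\|_2\le\|A\|\,\|B\|_2$. The letter $C$ denotes constants that depend only on $d$, $\nu$ and $\phi$.

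**Theorem 3.1.** *Let $N$ satisfy Assumption 2.1, and suppose that*

(i) *$k=k_T$ and $h=h_T$ satisfy $kh\to\infty$, $kh^2\to0$ and $k^2/T\to0$ as $T\to\infty$;*

(ii) *$\phi$ is Lipschitz continuous on $(0,\infty)$, and $\|\phi(v)\|\le C/v$ for $v>0$.*

*Then $S$ is invertible with probability tending to one, and*
$$
\sqrt k\,\|\hat\phi^{h,k}-\phi^{h,k}\|_2+h^{-1}\|\hat\nu^{h,k}-\nu^h\|_2=O_P\big(\sqrt{\rho_T}\big), \tag{3.2}
$$
*where*
$$
\rho_T=\frac{k^2}{T}+kh^2+\int_{kh}^\infty\|\phi(v)\|_2\,dv\longrightarrow0 .
$$
*In particular, $\|\hat\phi^{h,k}-\phi^{h,k}\|_2\to0$ and $\|\hat\nu^{h,k}-\nu^h\|_2\to0$ in probability.*

The last assertion is the consistency theorem of Eichler et al. (2017, Section 4). Their statement has two further hypotheses. One is a bound on $\|K\|$, which we do not need beyond Assumption 2.1. The other is that the tail integral in $\rho_T$ tends to zero, which follows from integrability. Condition (ii) allows a jump at the origin, as in the case of exponential link functions.

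The scaling in (3.2) matters because the parameters themselves tend to zero: $\nu^h=O(h)$ and $\|\phi^{h,k}\|_2=O(\sqrt h)$. It shows that $\hat\nu^{h,k}/h$ is consistent for $\nu$, and it also gives convergence to the link function itself. To state this, let $\hat\phi^{h,k}_u$ be the $u$-th $d\times d$ block of $\hat\phi^{h,k}$. Set $\hat\phi_T(v)=h^{-1}\hat\phi^{h,k}_{\lfloor v/h\rfloor}$ for $h\le v\le kh$, and $\hat\phi_T(v)=0$ elsewhere.

**Theorem 3.2.** *In the setting of Theorem 3.1,*
$$
\int_0^\infty\|\hat\phi_T(v)-\phi(v)\|_2\,dv=O_P\big(\sqrt{\rho_T}\big).
$$

*Proof.* By (ii), $\phi$ is bounded and Lipschitz continuous on $(0,\infty)$. Hence the integral is at most
$$
\sum_{u=1}^k\|\hat\phi^{h,k}_u-h\phi(uh)\|_2+Ch+Ckh^2+\int_{kh}^\infty\|\phi(v)\|_2\,dv .
$$
By the Cauchy–Schwarz inequality the sum is at most $\sqrt k\,\|\hat\phi^{h,k}-\phi^{h,k}\|_2$. The other terms are $O(\rho_T)$. ∎

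Without the rate, this is the functional convergence stated by Eichler et al. (2017). The passage from the Euclidean norm to the integral costs a factor $\sqrt k$, which (3.2) provides.

## 4. Concluding remarks

We have derived the consistency of the least squares estimator from the cluster representation and elementary moment calculations. No spectral densities, cumulant densities, perturbation bounds for inverses or concentration inequalities are involved. The lower bound for $S$ uses nothing about $N^*$ except its independence of $N^\circ$. It therefore holds for every point process, stationary or not, that contains an independent homogeneous Poisson component with positive rates.

We do not claim that the rate in (3.2) is optimal. The question of asymptotic normality raised by Eichler et al. (2017) is not addressed here.

## Appendix A. Proofs

Condition (i) implies $h\to0$ and $nh/T\to1$. We take $T$ so large that $h\le1\le kh$ and $\rho_T\le1$. Let $X$ and $X_c$ be the $n\times dk$ matrices with rows $X_t'$ and $(X_t-\bar X)'$, so that $S=X_c'X_c$. Vectors of ones are denoted by $\mathbf 1$.

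The proof of Theorem 3.1 rests on two lemmas. The first is the lower bound for $S$.

**Lemma A.1.** *Under the assumptions of Theorem 3.1, the smallest eigenvalue of $S$ is at least $\frac12T\min_j\mu_j$ with probability tending to one.*

*Proof.* The centred Poisson variables $\xi_{j,t}=N_j^\circ(J_t)-h\mu_j$ are independent, with variance $h\mu_j$ and fourth moment at most $Ch$. Let $\Xi$ be the $n\times dk$ matrix with entry $\xi_{j,t-u}$ in row $t$ and column $(j,u)$. By (2.2) we have $X=\Xi+Z$, where $Z$ is a function of $N^*$.

Let $\Pi$ be the orthogonal projection of $\mathbb R^n$ onto the span of $\mathbf 1$ and the columns of $Z$. It is independent of $\Xi$ and has rank at most $dk+1$. Since $(I-\Pi)X_c=(I-\Pi)\Xi$, we have, in the order of symmetric matrices,
$$
S\ \ge\ X_c'(I-\Pi)X_c\ =\ \Xi'\Xi-\Xi'\Pi\,\Xi. \tag{A.1}
$$

Column $(j,u)$ of $\Xi$ has mean zero and covariance matrix $h\mu_jI$. By independence,
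$$
\mathbb E\|\Xi'\Pi\,\Xi\|\le\mathbb E\operatorname{tr}(\Xi'\Pi\,\Xi)=\sum_{j,u}h\mu_j\,\mathbb E\operatorname{tr}\Pi\le Ck^2h=o(T).
$$

The entries of $\Xi'\Xi$ are the sums $\sum_t\xi_{i,t-u}\,\xi_{j,t-v}$. On the diagonal the summands are independent, so the sum has mean $nh\mu_j$ and variance at most $Cnh$. Off the diagonal each summand has mean zero and variance $h^2\mu_i\mu_j$. These summands are uncorrelated, because in the product of two different ones some $\xi$ occurs exactly once. Therefore
$$
\mathbb E\|\Xi'\Xi-\mathbb E\,\Xi'\Xi\|_2^2\le C(knh+k^2nh^2)=o(T^2).
$$
By (A.1) and Markov's inequality, the smallest eigenvalue of $S$ is at least $nh\min_j\mu_j-o_P(T)$. ∎

**Lemma A.2.** *Under Assumption 2.1 we have, for $i=1,\ldots,d$,*

(i) *$\operatorname{var}\big(\int f\,dN_i\big)\le C\int f(s)^2\,ds$ for every bounded integrable function $f$;*

(ii) *$\mathbb E\,Y_{i,t}^3\le Ch$ for $h\le1$.*

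*Proof.* We first check that the cluster size has finite moments. The vector $w=\sum_{l\ge0}(K')^l\mathbf 1$ is finite and positive, and $\sum_iK_{ij}w_i=w_j-1$. For $0<\varepsilon\le1$, let $a_j(l)$ be the logarithm of the moment generating function, at $\varepsilon$ and under $Q_j$, of the number of events in the first $l$ generations. Then $a_j(0)=0$, and conditioning on the children of the ancestor gives
$$
a_j(l+1)=\varepsilon+\sum_iK_{ij}\big(e^{a_i(l)}-1\big).
$$
If $a_i(l)\le2\varepsilon w_i$ for all $i$, the right side is at most $\varepsilon+2\varepsilon(w_j-1)+C\varepsilon^2$. This is at most $2\varepsilon w_j$ when $C\varepsilon\le1$. For such $\varepsilon$, induction and monotone convergence give $\int e^{\varepsilon|\zeta|}\,dQ<\infty$.

Now $\int f\,dN_i$ is the sum over all pairs $(x,\zeta)$ of $g(x,\zeta)=\sum_sf(x+s)$, where $s$ runs over the times of the type $i$ events of $\zeta$. For $q=1,2,3$, Hölder's inequality gives $|g|^q\le|\zeta|^{q-1}\sum_s|f(x+s)|^q$. Hence
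$$
\iint|g|^q\,dx\,dQ\le\int|\zeta|^q\,dQ\int|f(x)|^q\,dx\le C\int|f(x)|^q\,dx .
$$
By (2.1), the case $q=2$ proves (i). If $f$ is the indicator of $J_t$, we get $0\le\kappa_q\le Ch$, and so $\mathbb E\,Y_{i,t}^3=\kappa_3+3\kappa_1\kappa_2+\kappa_1^3\le Ch$. ∎

*Proof of Theorem 3.1.* Define the noise $m_t$ and the approximation error $r_t$ by
$$
m_t=Y_t-\int_{J_t}\lambda(s)\,ds,\qquad Y_t=\nu^h+\phi^{h,k}X_t+m_t+r_t. \tag{A.2}
$$
By stationarity, $\mathbb Er_t$ does not depend on $t$. Let $M$ and $R$ be the $n\times d$ matrices with rows $m_t'$ and $(r_t-\mathbb Er_t)'$. We work on the event of Lemma A.1, on which $\|S^{-1}X_c'\|^2=\|S^{-1}\|\le C/T$. Since $X_c'\mathbf 1=0$ and $X_c'X=S$, inserting (A.2) into (3.1) gives $(\hat\phi^{h,k}-\phi^{h,k})'=S^{-1}X_c'(M+R)$. Consequently
$$
\|\hat\phi^{h,k}-\phi^{h,k}\|_2\le\frac CT\,\|X_c'M\|_2+\frac C{\sqrt T}\,\|R\|_2 . \tag{A.3}
$$

*The noise.* The compensated version of $N_i$ is a martingale with quadratic variation $N_i$. Thus
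$$
\mathbb E(m_{i,t}\mid\mathcal F_{(t-1)h})=0,\qquad
\mathbb E(m_{i,t}^2\mid\mathcal F_{(t-1)h})=\mathbb E(Y_{i,t}\mid\mathcal F_{(t-1)h}).
$$
Each of the $d^2k$ entries of $X'M$ is therefore a sum of $n$ martingale differences $Y_{j,t-u}\,m_{i,t}$. By Hölder's inequality and Lemma A.2(ii), these have second moment $\mathbb E(Y_{j,t-u}^2Y_{i,t})\le Ch$. Hence $\mathbb E\|X'M\|_2^2\le CkT$. In the same way, $\mathbb E\|\mathbf 1'M\|_2^2\le CT$. Moreover,
$$
\|\bar X\|_2\le\frac{\sqrt k}{n}\,\|N([0,T])\|_2=O_P(h\sqrt k). \tag{A.4}
$$
Since $X_c'M=X'M-\bar X\,\mathbf 1'M$, we conclude that
$$
\|X_c'M\|_2=O_P(\sqrt{kT}). \tag{A.5}
$$

*The approximation error.* A point $s$ lies in $J_{t-u}$ exactly when $th-s\in[uh,(u+1)h)$. Fubini's theorem therefore gives
$$
r_t=h\int_{\mathbb R}\Delta(th-s)\,dN(s),\qquad
\Delta(v)=\frac1h\int_{v-h}^v\phi(y)\,dy-\sum_{u=1}^k\phi(uh)\,1_{[uh,(u+1)h)}(v).
$$
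The function $\Delta$ vanishes for $v\le0$ and is bounded by $C$ on $(0,h)$. On $[h,(k+1)h)$ it is bounded by $Ch$, by Lipschitz continuity. For $v\ge(k+1)h$ it is the average of $\phi$ over $(v-h,v)$, and Jensen's inequality applies. Thus, for $q=1,2$,
$$
\int\|\Delta(v)\|_2^q\,dv\le Ch+Ckh^{q+1}+\int_{kh}^\infty\|\phi(v)\|_2^q\,dv .
$$
Using $h\le kh^2\le1$, and $\|\phi(v)\|_2\le C/(kh)$ for $v\ge kh$, we obtain
$$
\int\|\Delta(v)\|_2\,dv\le C\rho_T,\qquad\int\|\Delta(v)\|_2^2\,dv\le\frac{C\rho_T}{kh}.
$$
The first bound, and the second combined with Lemma A.2(i), yield
$$
\mathbb E\|r_t\|_2\le Ch\rho_T,\qquad
\mathbb E\|R\|_2^2\le Cnh^2\,\frac{\rho_T}{kh}\le\frac{CT\rho_T}{k}. \tag{A.6}
$$

*Conclusion.* Inserting (A.5) and (A.6) into (A.3), we find
$$
\sqrt k\,\|\hat\phi^{h,k}-\phi^{h,k}\|_2=O_P\Big(\frac k{\sqrt T}+\sqrt{\rho_T}\Big)=O_P\big(\sqrt{\rho_T}\big). \tag{A.7}
$$
Finally, averaging (A.2) over $t$ gives
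$$
\hat\nu^{h,k}-\nu^h=\bar m+\bar r-(\hat\phi^{h,k}-\phi^{h,k})\bar X .
$$
Here $\bar m=M'\mathbf 1/n=O_P(h/\sqrt T)$, and $\bar r=O_P(h\rho_T)$ by (A.6). The last term is $O_P(h\sqrt{\rho_T})$ by (A.4) and (A.7). Since $1/T\le\rho_T\le1$, all three terms are $O_P(h\sqrt{\rho_T})$, which proves (3.2). ∎
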